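\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sh}{\mathcal S\!\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\renewcommand{\a}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Resolution of Rough Edges using Continuous Shearlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The response of the continuous shearlet transform to a piecewise smooth edge is well understood. We determine what the transform detects when no smoothness of the edge is assumed. Let $\Om$ be a Jordan domain such that $\Om$ and its complement each have area at least $cr^{2+\kappa}$ in every small disc of radius $r$ centered on $\partial\Om$. For non-integer $\a>\kappa$, we prove that $\partial\Om$ is of class $C^{1+\a}$ near a point if and only if the transform of $\chi_\Om$ is $O(a^{5/4+\a})$ near that point for a single value of the shear. The threshold $\kappa$ is sharp. This determines the wavefront set of $\chi_\Om$ completely: it is the normal line at smooth boundary points and contains every direction at all others. We also treat higher dimensions, classify junctions, and show that any interval of shears measures the Minkowski dimension of a fractal quasicircle. These phenomena stop exactly at H\"older regularity. With any weaker modulus of continuity, a polygon can be deformed into a Jordan curve whose wavefront set points in one fixed direction.
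\end{abstract}

\maketitle

\section{Introduction}

Kutyniok and Labate \cite{KL} proved that the decay of the continuous shearlet transform $\Sh_f(a,s,t)$, as the scale $a$ tends to $0$, characterizes the wavefront set of $f$. Their purpose was to recover the {\it geometry} of singularities, and they showed how this works for a line, a wedge and a disc. The wavefront set, however, is defined through the Fourier transform. For the characteristic function of a smooth domain it consists of the normals to the boundary. For a domain with a rough boundary there may be no normals at all, and it is not evident what geometric information the wavefront set carries. There is also the inverse question, which is the one posed by an actual image: if the coefficients decay at a certain rate, what can be said about an edge that is not known in advance to be regular?

In this paper we answer both questions for {\it thick} domains. In the plane, these include all Jordan domains for which both sides have area at least $cr^{2+\kappa}$ in small discs of radius $r$ centered on the boundary. Examples are Lipschitz and H\"older domains, quasidisks such as the Koch snowflake, and bi-H\"older images of a disc. We prove that, for non-integer $\a>\kappa$, the edge is a $C^{1+\a}$ curve near a point exactly when
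$$|\Sh_{\chi_\Om}(a,s,t)|\le C\,a^{\frac54+\a}$$
for all $t$ near that point and for {\it one} shear $s$ (Theorem~\ref{th.reg}). The edge is not assumed to be rectifiable or to be a graph. For $\kappa=0$ this shows that the rate $a^{5/4}$, found in \cite{KL} at the vertex of a wedge, is universal: near a point where the edge is not $C^1$, no shear gives a better exponent.

As a consequence, the wavefront set of a thick planar domain obeys a zero--one law. Over each boundary point it is either the normal line of a smooth edge or the whole plane. In $\R^n$, the boundary is smooth near a point exactly when the wavefront set over that point misses a hyperplane (Theorem~\ref{th.wf}). At a junction of several regions, the only exception to the zero--one law is a superposition of smooth transparent layers (Theorem~\ref{th.junction}). For a quasicircle of upper Minkowski dimension $D>1$, the critical Sobolev exponent is $1-D/2$ in every cone of directions (Theorem~\ref{th.dim}).

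Thickness cannot be omitted. The restriction $\a>\kappa$ is sharp, and just outside the H\"older class there are Jordan domains whose transform decays rapidly for {\it every} $s\in\R$ and $t\in\R^2$ (Proposition~\ref{p.invisible}). For such domains the wavefront set says nothing reliable about the orientation of the edge.

The resolution of the wavefront set by parabolically scaled transforms goes back to Cand\`es and Donoho \cite{CD} and to \cite{KL}. It was extended to general generators by Grohs \cite{Gro} and to general dilation groups by Fell, F\"uhr and Voigtlaender \cite{FFV}. The closest earlier results on edges are those of Guo, Labate and Lim \cite{GLL}, Guo and Labate \cite{GL}, Kutyniok and Petersen \cite{KP}, and Lessig, Petersen and Sch\"afer \cite{LPS}. They obtain precise decay rates at regular points and corners, or detect curvature, under the standing assumption that the boundary is piecewise smooth. Our estimates are uniform over a neighborhood, so they do not replace these pointwise asymptotics, but they need no such assumption. Rough boundaries have been studied with isotropic tools. Jaffard and M\'elot \cite{JM} relate wavelet coefficients to volume exponents such as $\kappa$, and Tolsa \cite{Tol} recovers the regularity of a Lipschitz boundary from the Beurling transform of $\chi_\Om$. The decay of $\hat\chi_\Om$, averaged over all directions, is studied in \cite{Leb,IMM}.

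The main step of our proof is modeled on the sweeping argument in Holmgren's uniqueness theorem. The corresponding microlocal statement, that normals to the support belong to the {\it analytic} wavefront set \cite[Thm.~8.5.6]{Hor}, is false for the $C^\infty$ wavefront set. We show that positivity and thickness can replace analyticity. The counterexamples use Berman's Fourier method for local times \cite{Ber}. Paths with smooth local times, and their failure to be H\"older continuous, appear in \cite{HP,GG}.

\medskip
Section~\ref{s.prelim} fixes the notation and introduces thick domains. Section~\ref{s.ex} examines three model singularities, which supply the direct estimates and the counterexamples. The main theorems are proved in Section~\ref{s.main}, and Section~\ref{s.ext} deals with junctions and fractal edges. Some routine computations are collected in the Appendix.

\section{Shearlets and thick domains}\label{s.prelim}

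We write points of $\R^n=\R^d\times\R$ as $z=(x,y)$ or $t=(t',t_n)$, and frequencies as $\zeta=(\xi,\eta)$. We put $A_a(x,y)=(ax,\sqrt a\,y)$ and $\hat f(\zeta)=\int f(z)e^{-2\pi i z\cdot\zeta}dz$. The fibre of the wavefront set over $p$ is denoted by $WF_p(f)\subset\R^n\setminus\{0\}$. If $f$ is real, this cone is symmetric about the origin. The notation $O(a^\infty)$ means $O(a^k)$ for every $k$.

\subsection{The Continuous Shearlet Transform}

Let $n=2$. As in \cite{KL}, let $\hat\psi(\xi,\eta)=\hat\psi_1(\xi)\,\hat\psi_2(\eta/\xi)$, where:
\begin{enumerate}
\item[(i)] $\hat\psi_1\in C_0^\infty$ is supported in $\{\frac12\le|\xi|\le2\}$, and $\int_0^\infty|\hat\psi_1(a\xi)|^2\frac{da}a=1$ for $\xi\ne0$;
\item[(ii)] $\hat\psi_2\in C_0^\infty$ is supported in $[-1,1]$, positive on $(-1,1)$, and $\norm{\psi_2}_2=1$.
\end{enumerate}
With $B_s(x,y)=(x-sy,y)$, set
$$\psi_{ast}(z)=a^{-\frac34}\psi\bigl(A_a^{-1}B_s^{-1}(z-t)\bigr),\qquad \Sh_f(a,s,t)=\langle f,\psi_{ast}\rangle .$$
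The shear $s\in\R$ corresponds to the frequency direction $(1,s)$. It can be removed by a linear change of variables:
\begin{equation}\label{eq.shear}
\Sh_f(a,s,t)=\Sh_{f\circ B_s}(a,0,B_s^{-1}t).
\end{equation}

\subsection{Thick domains}

For an open set $\Om\subset\R^n$, write $\Si=\partial\Om$ and $\Om'=\R^n\setminus\overline\Om$. The set $\Si$ is closed and nowhere dense.

\begin{definition}
Let $\kappa\ge0$. We say that $\Om$ is {\em $\kappa$-thick near} $p\in\Si$ if there are $c,r_0>0$ such that the following holds for all $q\in\Si$ near $p$.
\begin{enumerate}
\item[(T1)] We have $q\in\partial\Om'$. Moreover, every neighborhood $V$ of $q$ contains a neighborhood $V'$ of $q$ such that $V'\cap\Om$ lies in one component of $V\cap\Om$, and $V'\cap\Om'$ lies in one component of $V\cap\Om'$.
\item[(T2)] For $0<r<r_0$, both $B(q,r)\cap\Om$ and $B(q,r)\setminus\Om$ have measure at least $c\,r^{n+\kappa}$.
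\end{enumerate}
We say that $\Om$ is {\em thick} near $p$ if this holds for some $\kappa$.
\end{definition}

Condition (T1) is purely topological. It holds whenever $\Om$ can be locally mapped to a half-space by a homeomorphism. By the Schoenflies theorem, it therefore holds for every Jordan domain. Condition (T2) holds with $\kappa=0$ for Lipschitz domains and quasidisks, and with $\kappa=d(1/\gamma-1)$ for the region under a $\gamma$-H\"older graph. It also holds for the image of a Lipschitz domain under a homeomorphism $F$ such that $F$ and $F^{-1}$ are $\gamma$-H\"older. In that case each side contains, within $B(q,r)$, a ball of radius $c\,r^{1/\gamma^2}$. Thickness is preserved by linear changes of variables.

\subsection{Localization}

For a bounded function $f$ and a Schwartz function $\Psi$, let
$$I_\Psi f(a,t)=\int f(z)\,\Psi\bigl(A_a^{-1}(z-t)\bigr)\,dz,\qquad 0<a\le1 .$$
In the plane, $\Sh_f(a,0,t)=a^{-3/4}I_{\bar\psi}f(a,t)$. Let $\cT_\delta$ be the set of Schwartz functions whose Fourier transform is supported in $K_\delta=\{\frac12\le|\xi|\le2,\ |\eta|\le\delta\}$.

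\begin{definition}
A bounded function $f$ {\em satisfies} $(D_\a)$ on an open set $U$ if there is $\delta>0$ such that, for every $\Psi\in\cT_\delta$, we have $I_\Psi f(a,t)=O(a^{n+\a})$ locally uniformly for $t\in U$.
\end{definition}

The following lemma is proved in the Appendix.

\begin{lemma}\label{l.D}
Let $f$ be bounded and $\a>0$.
\begin{enumerate}
\item[(i)] Let $h\in C_0^\infty$, and let $f_0$ be bounded on $\R^n$ and smooth on $U$. If $f$ satisfies $(D_\a)$ on $U$, then so does $f_0+hf$.
\item[(ii)] If $n=2$ and $\Sh_f(a,0,t)=O(a^{5/4+\a})$ uniformly for $t\in U$, then $f$ satisfies $(D_\a)$ on $U$.
\item[(iii)] If $h\in C_0^\infty$ equals $1$ on $U$ and $\widehat{hf}$ decays rapidly in a cone $\{|\eta|\le c|\xi|\}$, then $f$ satisfies $(D_\a)$ on $U$ for every $\a$.
\end{enumerate}
\end{lemma}

\section{Analysis of model singularities}\label{s.ex}

\subsection{Graphs}

We begin with an edge that is transversal to the long side of the analyzing function.

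\begin{prop}\label{p.graph}
Let $\a\ge0$ and $g:\R^d\to\R$. Suppose that there are polynomials $P_{t'}$ of degree at most $1+\a$, with uniformly bounded coefficients, such that
$$|g(t'+x)-P_{t'}(x)|\le C|x|^{1+\a}\qquad\text{for all } t',x\in\R^d.$$
Let $f=h\,\chi_{\{y<g(x)\}}$ with $h\in C_0^\infty$. If $\Psi$ is a Schwartz function and $\hat\Psi$ vanishes near $\{\xi=0\}$, then $I_\Psi f(a,t)=O(a^{n+\a})$ uniformly in $t$. In particular, in the plane, $\Sh_f(a,0,t)=O(a^{5/4+\a})$.
\end{prop}

\noindent{\bf Proof.} By the Taylor expansion \eqref{eq.taylor}, we may replace $h$ by $1$. Put $G(x,v)=\int_{-\infty}^v\Psi(x,y)\,dy$. Then
$$I_\Psi f(a,t)=a^{d+\frac12}\int G\Bigl(x,\frac{g(t'+ax)-t_n}{\sqrt a}\Bigr)dx .$$
Replacing $g(t'+ax)$ by $P_{t'}(ax)$ causes an error of at most
$$C a^d\int |ax|^{1+\a}\sup_y|\Psi(x,y)|\,dx=O(a^{n+\a}).$$
The second argument of $G$ is now $v_0+e(x)$, where $v_0$ is constant and $e$ is a polynomial with coefficients $O(\sqrt a)$. Expand $G(x,v_0+e(x))$ in powers of $e(x)$ to order $N$. For each $i\ge0$, all moments of $x\mapsto\partial_v^iG(x,v_0)$ vanish. Thus only the remainder contributes, and it is $O(a^{N/2})$. \qed

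\subsection{Corners and cusps}\label{s.cusp}

Fix $\kappa\ge0$, and let $\Om$ be a Jordan domain that agrees near $0$ with $\{x>0,\ |y|<x^{1+\kappa}\}$. It is $\kappa$-thick near $0$, and its boundary is not $C^1$ there. Near $0$ we have
$$\chi_\Om=\chi_{\{y<g(x)\}}-\chi_{\{y<-g(x)\}}\quad\text{a.e.},$$
where $g$ is $x_+^{1+\kappa}$ times a cutoff. Proposition~\ref{p.graph} gives $\Sh_{\chi_\Om}(a,0,t)=O(a^{5/4+\kappa})$ uniformly near $0$. So this rate does not imply that a $\kappa$-thick domain has $C^1$ boundary. We will see that any faster power does.

\subsection{Invisible curves}

Without thickness, even rapid decay for all shears is compatible with a very irregular edge.

\begin{prop}\label{p.invisible}
Let $\lambda:(0,1]\to(0,\infty)$ be nondecreasing, with $\lambda(r)/r^\gamma\to\infty$ as $r\to0$ for every $\gamma>0$. Let $P$ be the interior of a simple polygon with sides parallel to the axes, and let $\eps>0$. Then there is a homeomorphism $F$ of $\R^2$ with $|F(z)-z|<\eps$, such that $F$ and $F^{-1}$ have modulus of continuity $O(\lambda)$ and $\Om=F(P)$ satisfies
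$$WF(\chi_\Om)=\{(z,(0,\eta)):\ z\in\partial\Om,\ \eta\ne0\}.$$
Consequently $\Sh_{\chi_\Om}(a,s,t)=O(a^\infty)$, uniformly for $t\in\R^2$ and bounded $s$. The images of the vertical sides of $P$ are nowhere smooth.
\end{prop}

\noindent{\bf Proof.} Put $\lambda_k=\lambda(2^{-k})$ and $\sigma_k=k^{-3}\inf_{K\ge k}2^{K-k}\lambda_K$. The assumption on $\lambda$ gives $\sigma_k\ge c_\gamma2^{-\gamma k}$ for every $\gamma\in(0,1)$. With independent standard Gaussian variables $Z_k,Z_k'$, let
$$h(y)=\sum_{k\ge1}\sigma_k\bigl(Z_k\cos 2^ky+Z_k'\sin 2^ky\bigr).$$
Almost surely $|Z_k|+|Z_k'|=O(k)$, so the series converges uniformly. If $2^{-K}\le|y-y'|\le2^{1-K}$, the increment of the $k$th term is at most
$$Ck\sigma_k\min(1,2^{k-K})\le Ck^{-2}\lambda_K.$$
Hence $h$ has modulus of continuity $O(\lambda)$.

The variance of $h(y)-h(y')$ is $4\sum_k\sigma_k^2\sin^2(2^{k-1}(y-y'))$. For $0<|y-y'|\le1$, the term with $\frac12<2^{k-1}|y-y'|\le1$ shows that it is at least $c_\gamma|y-y'|^{2\gamma}$. Let $\mu$ be the image of Lebesgue measure on $[0,1]$ under $y\mapsto(h(y),y)$. Then
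$$\mathbb E\,|\hat\mu(\xi,\eta)|^2\le\int_0^1\!\!\int_0^1e^{-c_\gamma\xi^2|y-y'|^{2\gamma}}dy\,dy'\le C_\gamma|\xi|^{-1/\gamma}.$$
Since $\gamma$ is arbitrary, almost surely $\int_{|\eta|\le L|\xi|}|\zeta|^N|\hat\mu|^2\,d\zeta<\infty$ for all positive integers $L,N$. Fix such a realization. Then $WF(\mu)\subset\{\xi=0\}$.

Let $\{x_j\}\times[y_j,y_j+L_j]$ be the vertical sides of $P$. Choose $\phi_j\in C_0^\infty$ equal to $1$ on the $j$th of them and to $0$ on the others, and put
$$F(x,y)=\Bigl(x+\eps'\sum_j\phi_j(x,y)\,h\bigl(\tfrac{y-y_j}{L_j}\bigr),\ y\Bigr).$$
For small $\eps'$, the $x$-derivative of the first component lies in $[\frac12,\frac32]$. So $F$ is a homeomorphism that preserves each horizontal line, and it has the required estimates.

Differentiating along horizontal lines gives $\partial_x\chi_\Om=\sum_j\pm L_j\mu_j$, where $\mu_j$ is obtained from $\mu$ by a translation and a diagonal dilation. Since $\partial_x$ is microlocally elliptic where $\xi\neq0$, we get $WF(\chi_\Om)\subset\{\xi=0\}$. The fibre over each boundary point is nonempty and symmetric, which gives the stated equality. It follows that $\hat\chi_\Om$ decays rapidly in each cone $|\eta|\le L|\xi|$, and this implies the decay of the transform. Finally, a smooth piece of $\partial\Om$ has vertical normals, so it is horizontal. The image of a vertical side meets each horizontal line at most once, so it contains no such piece. \qed

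\section{Characterization of edges using the shearlet transform}\label{s.main}

We can now state the main results.

\begin{theorem}\label{th.reg}
Let $\Om\subset\R^2$ be $\kappa$-thick near $p\in\Si$, and let $f=f_0+f_1\chi_\Om$, where $f_0,f_1\in C_0^\infty$ and $f_1(p)\ne0$. If $\a>\kappa$ is not an integer, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Si$ is a curve of class $C^{1+\a}$ near $p$.
\item[(ii)] For some $s\in\R$, $\Sh_f(a,s,t)=O(a^{\frac54+\a})$ as $a\to0$, uniformly for $t$ in a neighborhood of $p$.
\item[(iii)] The estimate in {\rm(ii)} holds for every $s\in\R$, with at most one exception.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th.wf}
Let $\Om\subset\R^n$, $n\ge2$, be thick near $p\in\Si$. Then $\Si$ is a $C^\infty$ hypersurface near $p$ if and only if some hyperplane through the origin is disjoint from $WF_p(\chi_\Om)$. In particular, for $n=2$,
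$$WF_p(\chi_\Om)=\begin{cases}\text{the nonzero normals to $\Si$ at $p$,}&\text{if $\Si$ is $C^\infty$ near $p$,}\\ \R^2\setminus\{0\},&\text{otherwise.}\end{cases}$$
\end{theorem}

By Section~\ref{s.cusp}, the condition $\a>\kappa$ cannot be relaxed to $\a\ge\kappa$. Theorem~\ref{th.wf} applies to every bi-H\"older image of a polygon, and by Proposition~\ref{p.invisible} it fails for every modulus of continuity weaker than all H\"older moduli. The hyperplane cannot be replaced by a subspace of lower dimension: for the product of a planar wedge with $\R^{n-2}$, all fibres lie in a $2$-plane.

The proofs have three steps. We show that the projection $\pi(x,y)=x$ is an open map on $\Si$, deduce that $\Si$ is a graph, and then estimate the function that defines the graph.

We use a Littlewood--Paley decomposition in $x$. Fix a radial $\hat\vartheta\in C_0^\infty(\R^d)$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, and put $\hat\theta(\xi)=\hat\vartheta(\xi)-\hat\vartheta(2\xi)$. Let $S_j$ and $\Delta_j=S_j-S_{j-1}$ be convolution with $2^{jd}\vartheta(2^jx)$ and $2^{jd}\theta(2^jx)$. Recall that if $m$ is bounded and $|\Delta_jm|\le C2^{-j\sigma}$ on an open set, with $\sigma>0$ not an integer, then $m$ is locally $C^\sigma$ on that set, up to a null set.

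Fix also $w\in C_0^\infty(\R)$, with $w\ge0$, $w=1$ on $[-1,1]$ and support in $[-2,2]$. For a bounded function $u$, $0<\ell\le1$ and $y_0\in\R$, define
\begin{equation}\label{eq.m}
m(x)=\int u(x,y)\,w\Bigl(\frac{y-y_0}{\ell}\Bigr)dy .
\end{equation}

\begin{lemma}\label{l.average}
Let $u$ satisfy $(D_\a)$ on $U$, and let $U_1\Subset U$. If $\{x\}\times[y_0-2\ell,y_0+2\ell]\subset U_1$, then for all $j,N\ge1$, with $b=2^{-j}$,
$$|\Delta_jm(x)|\le C_N\,\ell\,\bigl(b^{\frac12+\a}+(\sqrt b/\ell)^N\bigr).$$
The constant does not depend on $x,y_0,\ell$ or $j$.
\end{lemma}

\noindent{\bf Proof.} Choose $\hat\varphi\in C_0^\infty(-\delta,\delta)$ equal to $1$ near $0$, so that $\Psi=\theta\otimes\varphi\in\cT_\delta$. Let $W(y)=w((y-y_0)/\ell)$. Since $\varphi$ has integral $1$ and its higher moments vanish,
$$W(y)=b^{-\frac12}\int W(\tau)\,\varphi\Bigl(\frac{y-\tau}{\sqrt b}\Bigr)d\tau+R(y),\qquad\norm{R}_1\le C_N\,\ell\,(\sqrt b/\ell)^N .$$
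The contribution of $R$ to $\Delta_jm(x)$ is at most $\norm u_\infty\norm\theta_1\norm R_1$. The first term contributes
$$b^{-d-\frac12}\int W(\tau)\,I_\Psi u\bigl(b,(x,\tau)\bigr)\,d\tau=O\bigl(\ell\,b^{\frac12+\a}\bigr). $$
This proves the lemma. \qed

\medskip
The next lemma is our substitute for Holmgren's theorem.

\begin{lemma}\label{l.open}
Let $\Om$ be $\kappa$-thick near $p$, and let $\chi_\Om$ satisfy $(D_\a)$ near $p$, with $\a>\kappa$. Then there are $\gamma,C>0$ with the following property. If $q\in\Si$ is near $p$ and $|x_0-q'|$ is small, then $\Si$ contains a point $(x_0,y)$ with $|y-q_n|\le C|x_0-q'|^\gamma$. In particular, $\pi|_\Si$ is open near $p$.
\end{lemma}

\noindent{\bf Proof.} Choose $\a'\in(\kappa,\a)$, numbers $0<2\gamma<\beta<1$ and a positive integer $k$ such that
$$\gamma+\beta(\tfrac12+\a)\ge1+\a',\qquad(1-\beta)k\ge1+\a' .$$
Let $U_1$ be a small neighborhood of $p$, and let $u$ be either $\chi_\Om$ or $1-\chi_\Om$. Both functions satisfy $(D_\a)$. For small $\rho>0$, define $m$ by \eqref{eq.m} with $\ell=\rho^\gamma$, and choose $J$ with $2^{-J}\le\rho^\beta<2^{1-J}$.

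For $j>J$ and $b=2^{-j}$ we have $\sqrt b/\ell\le b^{1/2-\gamma/\beta}$. Lemma~\ref{l.average}, with $N$ large, therefore gives $|\Delta_jm(x)|\le C\ell\,b^{1/2+\a}$. Summing over $j>J$, we obtain
\begin{equation}\label{eq.high}
|m(x)-S_Jm(x)|\le C\rho^{1+\a'}
\end{equation}
for a.e.\ $x$ with $\{x\}\times[y_0-2\ell,y_0+2\ell]\subset U_1$. The derivatives of order $k$ of $S_Jm$ are $O(\rho^{-\beta k})$. Hence, for all $x$ and $|v|\le\rho$,
\begin{equation}\label{eq.low}
\Bigl|\sum_{i=0}^k(-1)^i\binom ki S_Jm(x+iv)\Bigr|\le C\rho^{(1-\beta)k}\le C\rho^{1+\a'} .
\end{equation}

Put $c_0=1/(2k)$. Given a center $(x_0,y_1)$, write $Z(\rho,H)=B(x_0,\rho)\times(y_1-H,y_1+H)$. We claim that, if $\rho$ is small, $H>2\rho^\gamma$ and $Z(2\rho,H)\subset U_1$, then
\begin{equation}\label{eq.sweep}
Z(\rho,H)\cap\Si=\emptyset\quad\Longrightarrow\quad Z\bigl((1+c_0)\rho,\,H-2\rho^\gamma\bigr)\cap\Si=\emptyset .
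\end{equation}
Indeed, the first cylinder is connected, so one of the two choices of $u$ vanishes on it. Suppose that the second cylinder contains a point $q\in\Si$, and take $y_0=q_n$ in \eqref{eq.m}. Then $m=0$ on $B(x_0,\rho)$. For $x\in B(q',c_0\rho)$, put $v=(x_0-x)/(k+1)$. Since $|x-x_0|<(1+\frac1k)\rho$, we have $|v|\le\rho$, and the points $x+v,\dots,x+kv$ lie in $B(x_0,\rho)$. They are invertible affine functions of $x$, so \eqref{eq.high} applies to all of them, and to $x$, for a.e.\ $x$. Together with \eqref{eq.low} this gives $m(x)\le C\rho^{1+\a'}$ for a.e.\ $x\in B(q',c_0\rho)$. As $u\ge0$, $w\geq0$ and $c_0\rho\le\ell$, it follows that
$$\int_{B(q,c_0\rho)}u\le\int_{B(q',c_0\rho)}m(x)\,dx\le C\rho^{n+\a'} .$$
For small $\rho$ this contradicts (T2), because $\a'>\kappa$. This proves \eqref{eq.sweep}.

Now let $q\in\Si$ be near $p$, and let $\rho=2|x_0-q'|>0$ be small. Use the center $(x_0,q_n)$, and put $H=C_1\rho^\gamma$ with $C_1=1+2\sum_{i\ge0}(1+c_0)^{-i\gamma}$. Suppose that $\{x_0\}\times[q_n-H,q_n+H]$ misses $\Si$. By compactness, so does $Z((1+c_0)^{-i}\rho,H)$ for some large $i$. Applying \eqref{eq.sweep} $i$ times shows that $Z(\rho,\rho^\gamma)$ misses $\Si$. This is impossible, since that cylinder contains $q$. \qed

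\medskip
Openness alone allows $\Si$ to have many layers. Condition (T1) rules this out.

\begin{lemma}\label{l.top}
Suppose that $0\in\Si$, that {\rm(T1)} holds near $0$, and that $\pi|_\Si$ is open near $0$. Assume either that $n=2$, or that $0$ is a limit of points of the $y$-axis that are not in $\Si$. Then, near $0$, $\Si$ is the graph of a continuous function $y=g(x)$, with $\Om$ and $\Om'$ on opposite sides.
\end{lemma}

\noindent{\bf Proof.} We work in a cylinder $Q=B\times(-H,H)$, with $B$ a ball about $0$, in which the hypotheses hold. We first make an observation.
\begin{itemize}
\item[$(*)$] If $\Si$ contains the graph of a continuous function on an open subset of $\R^d$, then near each point $q\in Q$ of this graph $\Si$ coincides with the graph, and $\Om$, $\Om'$ occupy opposite sides.
\end{itemize}
To see this, take a small cylinder $V$ about $q$ which the graph splits into two parts. By (T1), in a smaller cylinder $V'$, each of $\Om$ and $\Om'$ meets only one of these parts. Since $\Si$ is nowhere dense, each part of $V'$ meets $\Om\cup\Om'$. So $\Om$ and $\Om'$ are on opposite sides. A point of $\Si\cap V'$ off the graph would be a limit of points of both $\Om$ and $\Om'$ lying on the same side, which is impossible.

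Next, there is $y_*\in(-H,H)$ with $(0,y_*)\notin\Si$. This holds by assumption if $n>2$. If $n=2$ and it fails, then $(*)$, with the axes interchanged, shows that $\Si$ is a vertical segment near $0$. This contradicts openness. After a reflection we may assume $y_*<0$, and after shrinking $B$ we may assume that $B\times\{y_*\}$ misses $\Si$. Define $T_0=y_*$ and
$$T_{k+1}(x)=\inf\bigl(\{y\in(T_k(x),H):(x,y)\in\Si\}\cup\{H\}\bigr),\qquad x\in B.$$
We show by induction that each $T_k$ is continuous, and that $T_{k+1}(x)>T_k(x)$ whenever $T_k(x)<H$. Suppose $T_k$ is continuous. Where $T_k(x)=H$, the continuity of $T_{k+1}$ follows from $T_k\le T_{k+1}\le H$. Let $T_k(x)<H$. Near $(x,T_k(x))$ there are no points of $\Si$ above the graph of $T_k$; this is clear for $k=0$ and follows from $(*)$ for $k\ge1$. Hence $T_{k+1}(x)>T_k(x)$, and, since $\Si$ is closed, $T_{k+1}$ is lower semicontinuous at $x$. If $T_{k+1}(x)<H$, then $(x,T_{k+1}(x))\in\Si$, and the openness of $\pi|_\Si$ at this point gives upper semicontinuity. If $T_{k+1}(x)=H$, upper semicontinuity is trivial.

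If $T_k(0)=0$ for some $k$, the lemma follows from $(*)$. Otherwise, since $0\in\Si$, the numbers $T_k(0)$ increase strictly to a limit $y_\infty\le0$, and $q=(0,y_\infty)\in\Si$. Every neighborhood of $q$ then contains, for some $k\geq1$, points of $\Om$ as close as we like to $(0,T_k(0))$ and to $(0,T_{k+2}(0))$. These points lie on opposite sides of the graph of $T_{k+1}$, which does not meet $Q\cap\Om$. So they lie in different components of $Q\cap\Om$. This contradicts (T1) at $q$. \qed

\begin{prop}\label{p.core}
Let $\Om$ be $\kappa$-thick near $0\in\Si$, and let $\chi_\Om$ satisfy $(D_\a)$ on a neighborhood $U$ of $0$, with $\a>\kappa$. Assume either that $n=2$, or that $0$ is a limit of points of the $y$-axis that are not in $\Si$. Then, near $0$, $\Si$ is a graph $y=g(x)$. If $\a$ is not an integer, then $g\in C^{1+\a}$. If $(D_\a)$ holds on $U$ for every $\a$, then $g\in C^\infty$.
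\end{prop}

\noindent{\bf Proof.} Lemmas~\ref{l.open} and~\ref{l.top} give a continuous $g$ with $g(0)=0$. One of the functions $u=\chi_\Om$, $u=1-\chi_\Om$ agrees a.e.\ with $\chi_{\{y<g(x)\}}$ near $0$. Fix a small $\ell$ and take $y_0=0$ in \eqref{eq.m}. Then $m-g$ is constant on a ball about $0$, and Lemma~\ref{l.average} gives $|\Delta_jm|\le C2^{-j(1/2+\a)}$ on that ball. This proves the last assertion. It also shows that $g\in C^\beta$ near $0$ for some $\beta\in(\frac12,1)$.

To gain the remaining half derivative, multiply $g$ by a cutoff, so that $g\in C^\beta(\R^d)$ has compact support. By Lemma~\ref{l.D}(i), $u_g=\chi_{\{y<g(x)\}}$ satisfies $(D_\a)$ near $0$. For a large integer $M$, choose $\hat\varphi\in C_0^\infty(-\delta,\delta)$ such that $\varphi(y)=1+O(|y|^M)$. This only prescribes finitely many moments of $\hat\varphi$. The primitive $\Phi(v)=\int_0^v\varphi$ satisfies $|\Phi(v)-v|\le C|v|^{M+1}$ for all $v$. Let $\Psi=\theta\otimes\varphi$, $b=2^{-j}$ and $t=(x_0,g(x_0))$. Since $\theta$ is even and has integral zero,
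\begin{align*}
I_\Psi u_g(b,t)&=\sqrt b\int\theta\Bigl(\frac{x-x_0}b\Bigr)\,\Phi\Bigl(\frac{g(x)-g(x_0)}{\sqrt b}\Bigr)dx\\
&=b^d\,\Delta_jg(x_0)+O\bigl(b^{(\beta-\frac12)(M+1)}\bigr).
\end{align*}
For $x_0$ near $0$ the left side is $O(b^{d+1+\a})$. Taking $M$ large, we find $|\Delta_jg(x_0)|\le C2^{-j(1+\a)}$. Hence $g\in C^{1+\a}$ near $0$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{th.reg}.} Assume (i), and let $(1,s)$ not be normal to $\Si$ at $p$. Then $B_s^{-1}\Si$ is locally a $C^{1+\a}$ graph over the $x$-axis, and by $(*)$ the domain occupies one side of it. Up to a function in $C_0^\infty$ and a bounded function vanishing near $B_s^{-1}p$, the function $f\circ B_s$ is of the form treated in Proposition~\ref{p.graph}. The two extra terms contribute $O(a^\infty)$, so (iii) follows from \eqref{eq.shear}. Clearly (iii) implies (ii).

Assume (ii). By \eqref{eq.shear} and a translation, we may take $s=0$ and $p=0$. By Lemma~\ref{l.D}(ii), $f$ satisfies $(D_\a)$ near $0$. Since $\chi_\Om=(f-f_0)/f_1$ near $0$, so does $\chi_\Om$, by Lemma~\ref{l.D}(i). Proposition~\ref{p.core} now gives (i). \qed

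\medskip
\noindent{\bf Proof of Theorem~\ref{th.wf}.} If $\Si$ is smooth near $p$, then $\Om$ lies on one side of it, and the fibre consists of the nonzero normals. It is therefore disjoint from any hyperplane that does not contain the normal.

Conversely, suppose that the fibre misses $v_0^\perp$, where $|v_0|=1$. By \cite[\S8.1]{Hor}, there is a cutoff $h$, equal to $1$ near $p$, such that $\widehat{h\chi_\Om}$ decays rapidly in a conic neighborhood of $v_0^\perp\setminus\{0\}$. For each $k$, consider the unit vectors $v$ for which $\{p+\tau v:|\tau|<1/k\}$ is not contained in $\Si$. They form an open dense subset of the sphere, because $\Si$ is closed and nowhere dense. By Baire's theorem, there is a $v$ arbitrarily close to $v_0$ that belongs to all these sets. Take $p$ as the origin and $v$ as the direction of the $y$-axis. Lemma~\ref{l.D}(iii) and Proposition~\ref{p.core} show that $\Si$ is smooth near $p$.

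In the plane, a symmetric cone that omits one direction omits a whole line. This gives the last assertion. \qed

\section{Extensions to junctions and fractal edges}\label{s.ext}

\subsection{Junctions}

Let $V\subset\R^2$ be a Jordan domain and $p\in V$. Suppose that $N\ge2$ Jordan arcs of zero area run in $V$ from $p$ to $\partial V$ and meet only at $p$. They divide $V$ into sectors $\Om_1,\dots,\Om_N$. We assume that there is $A\ge1$ such that, for each $i$, each $q\in\partial\Om_i$ near $p$ and all $r<r_0$,
\begin{equation}\label{eq.disc}
\Om_i\cap B(q,r)\ \text{ contains a disc of radius } r^A .
\end{equation}

\begin{theorem}\label{th.junction}
Let $f$ be real and constant on each sector, with different values on adjacent sectors. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $WF_p(f)=\R^2\setminus\{0\}$.
\item[(ii)] $N=2m$ and, near $p$, $f=c_0+\sum_{j=1}^mc_j\chi_{E_j}$ a.e., where the $c_j$ are constants and the $E_j$ are $C^\infty$ domains whose boundaries meet only at $p$. The fibre $WF_p(f)$ then consists of the nonzero normals to the curves $\partial E_j$ at $p$.
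\end{enumerate}
In particular, a junction of three regions is singular in all directions.
\end{theorem}

We will use Theorem~4.2 of \cite{AKLM}: if a monic polynomial has coefficients that depend smoothly on one real parameter, all its roots are real, and its discriminant vanishes nowhere to infinite order, then its roots can be chosen as smooth functions. We also use the following elementary fact.
\begin{itemize}
\item[$(**)$] If $F$ and $E$ are smooth near $0\in\R$, $E$ is not flat at $0$, and $F/E$ is bounded for small $x\ne0$, then $F/E$ extends smoothly to $0$.
\end{itemize}
Indeed, $E$ is a power of $x$ times a nonvanishing smooth function, and $F$ is divisible by that power. The proof recovers the edges from moments, as in Prony's method.

\medskip
\noindent{\bf Proof of Theorem~\ref{th.junction}.} Suppose that (i) fails. After a rigid motion, $p=0$ and $WF(f)$ contains no horizontal direction over a neighborhood of $0$. By \eqref{eq.disc} and Theorem~\ref{th.wf}, each arc is smooth at its points near $0$ other than $0$ itself, and its tangent there is not vertical. So $x$ is strictly monotone along an initial piece of each arc.

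Thus, in a small box $(-\eps,\eps)\times(-3\ell,3\ell)$, the arcs are graphs $g_1<\dots<g_m$ over $x>0$ and $\tilde g_1<\dots<\tilde g_{m'}$ over $x<0$. These functions tend to $0$ at $0$, and we may assume that they are bounded by $\ell$. After a reflection, $m\ge m'$. Let $c_j\ne0$ be the jump of $f$ across $g_j$, and define
$$M_k(x)=-\int f(x,y)\,\partial_y\bigl(y^kw(y/\ell)\bigr)\,dy .$$
Then $M_k=\sum_jc_jg_j^k$ for $x>0$, with the analogous formula for $x<0$. Each $M_k$ extends smoothly across $0$, because the integrand has no horizontal direction in its wavefront set. The Hankel determinant $E=\det(M_{i+k})_{0\le i,k<m}$ is smooth, and
$$E=\prod_jc_j\prod_{i<j}(g_j-g_i)^2\qquad\text{for }x>0.$$

We claim that $E$ is not flat at $0$. For small $r$, apply \eqref{eq.disc} to the sector between $g_1$ and $g_2$, at the point of $g_1$ over the midpoint of $(r,2r)$. This gives a subinterval of length $(r/2)^A$ on which $g_2-g_1\ge(r/2)^A$. Repeat the argument inside this subinterval for $g_3-g_2$, and so on. We find $x\in(r,2r)$ at which all $m-1$ gaps exceed a fixed power of $r$. This proves the claim, which is trivial if $m=1$.

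In particular, $E\ne0$ for small $x<0$. The Hankel matrix has rank at most $m'$ there, so $m'=m$. Let $Y^m+\sum_{i<m}e_i(x)Y^i$ be the polynomial with roots $g_j(x)$ for $x>0$, and $\tilde g_j(x)$ for $x<0$. Its coefficients tend to $0$ at $0$, and they satisfy
$$\sum_{i<m}e_iM_{i+k}=-M_{m+k},\qquad0\le k<m .$$
By Cramer's rule and $(**)$, the $e_i$ are smooth. The discriminant is nonzero for $x\ne0$, and it is a constant multiple of $E$ for $x>0$. So it is nowhere flat, and there are smooth roots $G_1,\dots,G_m$.

For $x\ne0$ we now have $f=c_0+\sum_j\tau_j(x)\chi_{\{y>G_j(x)\}}$ a.e. Here $c_0$ is the value of $f$ at the bottom of the box, and each $\tau_j$ is a nonzero constant on either side of $0$. The $\tau_j$ solve the system $\sum_j\tau_jG_j^k=M_k$, $0\le k<m$. The square of its determinant is the discriminant, so the determinant is not flat. By $(**)$, each $\tau_j$ extends continuously to $0$ and is therefore constant. This is the representation in (ii). It shows that the fibre contains only normals to the curves $\partial E_j$. All these normals occur, since $WF(f)$ is closed. \qed

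\subsection{Fractal edges}

For a fractal edge, Theorem~\ref{th.wf} says that every direction is singular. We now show that all directions are singular to the same degree. A {\it quasidisk} is the image of a disc under a quasiconformal homeomorphism of the plane. We use three standard properties of such maps \cite{AIM}: they are quasisymmetric, they preserve null sets, and the $K$-quasiconformal maps with $F(0)=0$ and $|F(1)|=1$ form a compact family under locally uniform convergence, as do their inverses.

\begin{theorem}\label{th.dim}
Let $\Om$ be a quasidisk whose boundary has upper Minkowski dimension $D>1$. Let $\Gamma\subset\R^2\setminus\{0\}$ be a nonempty open cone, and let $S$ be a bounded interval of positive length. Then each of the integrals
$$\int_\Gamma|\zeta|^{2\sigma}|\hat\chi_\Om(\zeta)|^2\,d\zeta,\qquad\int_0^1\!\int_S\int_{\R^2}a^{-2\sigma}\,|\Sh_{\chi_\Om}(a,s,t)|^2\,dt\,ds\,\frac{da}{a^3}$$
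is finite for $0\le\sigma<1-\frac D2$ and infinite for $\sigma>1-\frac D2$.
\end{theorem}

The finiteness is classical; see, for example, \cite{Leb}. The assumption $D>1$ is needed, as the square shows. The proof of divergence combines a Liouville theorem with a compactness argument of the kind used by David and Semmes \cite{DS}.

\begin{lemma}\label{l.liouville}
Let $\Om_\infty$ be the image of a half-plane under a quasiconformal homeomorphism of the plane. If $\hat\chi_{\Om_\infty}$ vanishes on a nonempty open cone, then $\Om_\infty$ is a half-plane.
\end{lemma}

\noindent{\bf Proof.} By symmetry and a rotation, we may assume that the Fourier transform vanishes on $\{|\eta|<c|\xi|\}$. The wavefront set then contains no such direction \cite[Lemma~8.1.7]{Hor}. Since $\Om_\infty$ is $0$-thick, Theorem~\ref{th.wf} shows that its boundary is a smooth curve with slope at most $1/c$. This curve is connected and unbounded at both ends, so it is the graph of a Lipschitz function $g:\R\to\R$.

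Let $\hat\theta_0\in C_0^\infty(\R\setminus\{0\})$ and $\hat\varphi\in C_0^\infty(\R)$, with $\varphi(0)=1$, and put $\Phi(v)=\int_0^v\varphi$. For large $\ell$, the spectrum of $\theta_0(x)\varphi(y/\ell)$ lies in the cone. Pairing this function with $\chi_{\Om_\infty}$ gives
$$\int\theta_0(x)\,\ell\,\Phi\bigl(g(x)/\ell\bigr)\,dx=0.$$
Letting $\ell\to\infty$, we obtain $\int\theta_0\,g=0$. Thus $\hat g$ is supported at the origin, and $g$ is a polynomial. Being Lipschitz, it is affine. \qed

\medskip
Fix $\Theta\ne0$ with $\hat\Theta\in C_0^\infty(\Gamma)$, and put $\Theta_b(z)=b^{-2}\Theta(z/b)$. For $q\in\Si$ and $M>1$, call $(q,r)$ {\it $M$-flat} if $\Si\cap\overline{B(q,r)}$ lies within distance $r/M$ of a line.

\begin{lemma}\label{l.energy}
For each $M$ there is $R>1$ such that, if $q\in\Si$, $r<1/R$ and $(q,r)$ is not $M$-flat, then
$$\int_{r/R}^{Rr}\int_{B(q,Rr)}|\chi_\Om*\Theta_b|^2\,dz\,\frac{db}b\ge\frac{r^2}R .$$
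\end{lemma}

\noindent{\bf Proof.} Otherwise there are counterexamples $(q_i,r_i)$ with $R=i$. Write $\Om=F(\mathbb D)$ and $q_i=F(z_i)$. Let $F_i(z)=(F(z_i+\rho_iz)-q_i)/r_i$, where $\rho_i>0$ is chosen so that $|F_i(1)|=1$. Then $\rho_i\to0$. Along a subsequence, $F_i$ and $F_i^{-1}$ converge locally uniformly, and the discs $(\mathbb D-z_i)/\rho_i$ converge to a half-plane.

Hence the domains $(\Om-q_i)/r_i$ converge to a domain $\Om_\infty$ as in Lemma~\ref{l.liouville}. Their characteristic functions converge a.e., and their boundaries converge locally in Hausdorff distance. Rescaling and Fatou's lemma give $\chi_{\Om_\infty}*\Theta_b=0$ for all $b>0$. So $\hat\chi_{\Om_\infty}$ vanishes on an open cone, and $\partial\Om_\infty$ is a line. But then $(q_i,r_i)$ is $M$-flat for large $i$, a contradiction. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{th.dim}.} By Plancherel's formula, the second integral equals $\int|\hat\chi_\Om|^2\,W$, where
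$$W(\xi,\eta)=\int_0^1\!\int_S a^{-2\sigma-\frac32}\,|\hat\psi_1(a\xi)|^2\,\bigl|\hat\psi_2\bigl(a^{-\frac12}(\tfrac\eta\xi-s)\bigr)\bigr|^2\,ds\,da .$$
We have $W\le C|\zeta|^{2\sigma}$ everywhere. We also have $W\ge c|\zeta|^{2\sigma}$ when $|\zeta|$ is large and $\eta/\xi$ lies in a compact subinterval of the interior of $S$. So it suffices to prove that $\chi_\Om\in H^\sigma$ for $\sigma<1-D/2$, and that the first integral diverges for $\sigma>1-D/2$ and every $\Gamma$.

The function $\chi_\Om(\cdot+v)-\chi_\Om$ is supported within distance $|v|$ of $\Si$. Its squared $L^2$ norm is therefore $O(|v|^{2-D-\eps})$ for each $\eps>0$. This gives the first assertion.

Suppose that the first integral is finite for some $\sigma>1-D/2$. Decreasing $\sigma$, we may assume that $D'=2-2\sigma$ lies in $(1,D)$. Plancherel's formula gives
$$\int_0^\infty b^{-2\sigma}\norm{\chi_\Om*\Theta_b}_2^2\,\frac{db}b<\infty .$$
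Let $X_r$ be a maximal $r$-separated subset of $\Si$. Let $\mathcal N(r)$ be its cardinality, and let $\mathcal B(r)$ be the number of $q\in X_r$ for which $(q,r)$ is not $M$-flat. The discs $B(q,Rr)$, $q\in X_r$, have overlap $O(R^2)$. By Lemma~\ref{l.energy}, for small $r$,
$$r^2\,\mathcal B(r)\le C_M\int_{r/R}^{Rr}\norm{\chi_\Om*\Theta_b}_2^2\,\frac{db}b\le C_M'\,r^{2\sigma},$$
that is, $\mathcal B(r)\le C_M'\,r^{-D'}$.

The discs $B(q,r)$, $q\in X_r$, cover $\Si$. For an absolute constant $C_0$, each of them contains at most $C_0M^2$ points of $X_{r/M}$, and each $M$-flat one contains at most $C_0M$. Hence
$$\mathcal N(r/M)\le C_0M\,\mathcal N(r)+C_0M^2\,\mathcal B(r).$$
Since $D'>1$, we can fix $M$ with $C_0M\le\frac12M^{D'}$. The numbers $\nu_k=M^{-kD'}\mathcal N(M^{-k})$ then satisfy $\nu_{k+1}\le\frac12\nu_k+C$ for large $k$, so they are bounded. This gives $D\le D'$, a contradiction. \qed

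\appendix
\section{Additional Computations}

\noindent{\bf Proof of Lemma~\ref{l.D}.} (i) Suppose that a bounded function vanishes on $U$. By the decay of $\Psi$, its coefficients are $O(a^\infty)$, locally uniformly in $U$. The same holds for a function in $C_0^\infty$, because all moments of $\Psi$ vanish. Using a cutoff, we conclude that $f_0$ contributes $O(a^\infty)$. Next, Taylor's formula for $h$ at $t$ gives, with multi-indices $\nu=(\nu',\nu_n)$,
\begin{equation}\label{eq.taylor}
I_\Psi(hf)(a,t)=\sum_{|\nu|<N}\frac{\partial^\nu h(t)}{\nu!}\,a^{|\nu'|+\frac{\nu_n}2}\,I_{z^\nu\Psi}f(a,t)+O(a^{N/2}).
\end{equation}
Multiplication by $z^\nu$ does not enlarge the support of $\hat\Psi$. This proves (i).

(ii) Put $\omega=\bar\psi$, so that $I_\omega f(a,t)=O(a^{2+\a})$ uniformly on $U$. By the assumptions on $\psi_1$ and $\psi_2$, for each $\xi\ne0$ there is $c>0$ with $\hat\omega(c\xi,0)\ne0$. By compactness, there are finitely many $c_i>0$ and some $\delta>0$ such that $\sum_i|\hat\omega(A_{c_i}\zeta)|^2>0$ on $K_\delta$. Dividing by this sum, we can write any $\Psi\in\cT_\delta$ in the form $\hat\Psi(\zeta)=\sum_i\hat k_i(\zeta)\,\hat\omega(A_{c_i}\zeta)$ with $\hat k_i\in C_0^\infty$. Then, for small $a$,
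$$I_\Psi f(a,t)=\sum_ic_i^{-\frac32}\int k_i(v)\,I_\omega f(c_ia,t+A_av)\,dv .$$
Let $t$ range over a compact subset of $U$. The region where $t+A_av\in U$ contributes $O(a^{2+\a})$. On the remaining region $|v|\ge c\,a^{-1/2}$, and the contribution is $O(a^\infty)$.

(iii) The function $(1-h)f$ vanishes on $U$, so it contributes $O(a^\infty)$. For $\Psi\in\cT_\delta$, the spectrum of $\Psi(A_a^{-1}(\cdot-t))$ lies in $\{\frac1{2a}\le|\xi|\le\frac2a,\ |\eta|\le\delta a^{-1/2}\}$. For small $a$, this symmetric set is contained in the cone where $\widehat{hf}$ decays rapidly. Parseval's formula gives $I_\Psi(hf)(a,t)=O(a^\infty)$. \qed

\end{document}
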